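\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\ZZ{\mathbb{Z}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Integer distances in general position and spherical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set in real $d$-space is in \emph{general position} if no $d+1$ of its points lie on a hyperplane and no $d+2$ on a hypersphere.
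An \emph{$n_d$-cluster} is a set of $n$ lattice points in general position whose mutual distances are integers.
For every $d\ge 3$ we construct an infinite set of rational points in general position with all distances rational.
This answers the $d$-dimensional version of a question of Erd\H{o}s, which was open in all even dimensions even without any condition on the coordinates.
We also show that there are infinitely many non-similar primitive $n_d$-clusters for every $n\ge 3$, which proves the Erd\H{o}s--Noll conjecture in all dimensions $d\ge 3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{rational distance set} is a set of points any two of which are at rational distance.
A finite set of this kind can be scaled so that its distances become integers, whereas an infinite set with integer distances is collinear by a theorem of Anning and Erd\H{o}s~\cite{AE45}.
Lines and suitable circles contain infinite rational distance sets, and Erd\H{o}s asked whether there are $n$ points in the plane at integer distances with no three on a line and no four on a circle \cite[Problem~D20]{Guy}.
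Examples are known only for $n\le 7$ \cite{KK08, KNRS14}.

Noll and Bell~\cite{NB89} required the coordinates to be integers as well, and extended the problem to all dimensions.

\begin{definition}
A set in $\RR^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent, and no $d+2$ of its points lie on a hypersphere.

An \emph{$n_d$-cluster} is a set of $n$ points of $\ZZ^d$ in general position whose mutual distances are integers.
It is \emph{primitive} if these distances have greatest common divisor~$1$.
\end{definition}

The Erd\H{o}s--Noll ``infinite-or-bust'' conjecture states that for all $d\ge 2$ and $n\ge 3$, the number of primitive $n_d$-clusters is either zero or infinite~\cite{KNRS14}.
For a long time very few examples were available in higher dimensions.
Kohnert and Kurz~\cite{KK09} noted that for $d\ge 3$, no set of $d+5$ points at integer distances was known, even if one only asks that no $d+1$ lie on a hyperplane.

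Recently Qiu~\cite{Q26} found infinite rational distance sets in general position in $\RR^d$ for all odd $d$.
Qiu obtained rational coordinates when $d=3$ or $d\equiv 1\pmod 4$, and infinitely many primitive $n_3$-clusters for each $n\ge 4$.
In even dimensions, however, the sets constructed in \cite{Q26} lie entirely on a hypersphere.

In this paper we settle both problems in every dimension from $3$ onwards.
Our main results are the following two theorems.

\begin{theorem}\label{thm:rational}
For every $d\ge 3$ there is an infinite rational distance set in general position in $\QQ^d$.
\end{theorem}

This is new for all even $d\ge 4$, and would be so even with $\RR^d$ in place of $\QQ^d$.
The rationality of the coordinates is also new for $d=7,11,15,\dotsc$.

Clearing denominators gives $n_d$-clusters for every $n$.
These need not be primitive, and dividing by the greatest common divisor of the distances may move the points off the lattice.
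A more careful choice of the points avoids this.

\begin{theorem}\label{thm:clusters}
For all $d\ge 3$ and $n\ge 3$ there are infinitely many pairwise non-similar primitive $n_d$-clusters.
In particular, the Erd\H{o}s--Noll conjecture holds for all $d\ge 3$.
\end{theorem}

For example, in dimension $4$ we may take our points on the curve
\[ \gamma(t)=\frac{\bigl(4t(3t^2+1)^2,\ 4t(9t^4-1),\ 2t(3t^2-1)^2,\ (3t^2-1)^2\bigr)}{(9t^2+1)^2}, \]
which lies on no hyperplane or hypersphere and satisfies
\[ |\gamma(s)-\gamma(t)|=\frac{6\,|s-t|\,(9s^2t^2+s^2+t^2+1)}{(9s^2+1)(9t^2+1)}. \]
Both theorems come from the existence of such a curve in every dimension.

\begin{theorem}\label{thm:curve}
For every $d\ge 3$ there is a curve $\gamma\in\QQ(t)^d$, not contained in any hyperplane or hypersphere, such that $|\gamma(s)-\gamma(t)|^2$ is a square in $\QQ(s,t)$.
\end{theorem}

Our starting point is the way in which Lin and Swanepoel~\cite{LS21} study ordinary hyperspheres.
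They lift $\RR^d$ stereographically to the sphere $\SS^d$, where hyperspheres and hyperplanes both become hyperplane sections, and they obtain the relevant curves in $\RR^d$, up to inversion, by projecting a curve on $\SS^d$ from one of its own points.
Such a projection also respects rational distances, so we have to find a curve on $\SS^d$ that spans $\RR^{d+1}$ and whose chords satisfy a suitable polynomial identity.
The odd-dimensional examples of \cite{Q26} arise by such a projection too.
There the curve is an orbit of a group of rotations, and so spans a space of even dimension.
We use curves without this symmetry, from which coordinates can be removed one at a time.
To make the coordinates rational we must also control the class of a quadratic form over $\QQ$, and we do this with the Green--Tao--Ziegler theorem on linear equations in primes.
Section~\ref{sec:curves} sets up these tools, Section~\ref{sec:proof} constructs the curves, and Section~\ref{sec:proof2} deduces Theorems~\ref{thm:rational} and~\ref{thm:clusters}.

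The planar problems remain open, and are expected to behave differently.
Solymosi and de Zeeuw~\cite{SZ10} showed that lines and circles are the only irreducible plane curves that contain infinite rational distance sets, so Theorem~\ref{thm:curve} is false for $d=2$.
Ascher, Braune and Turchet~\cite{ABT20} showed that Lang's conjecture bounds the size of a planar rational distance set in general position.
Under that conjecture, the plane is therefore the only exception to Theorem~\ref{thm:rational} among the dimensions $d\ge 2$.
It would be interesting to know what replaces the theorem of \cite{SZ10} in higher dimensions.

\begin{prob}
For $d\ge 3$, classify the irreducible curves in $\RR^d$ that contain an infinite rational distance set.
\end{prob}

\section{Spherical curves and quadratic forms}\label{sec:curves}

We write $\form{e_1,\dots,e_k}$ for the quadratic form $e_1X_1^2+\dots+e_kX_k^2$ with non-zero rational \emph{entries} $e_i$, and $\cong$ for equivalence over $\QQ$.
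Let $I_k=\form{1,\dots,1}$ in $k$ variables.
Let $J_d=\form{-1,1,\dots,1}$ in the $d+2$ variables $X_0,\dots,X_{d+1}$, and let
\[ B(X,Y)=-X_0Y_0+X_1Y_1+\dots+X_{d+1}Y_{d+1} \]
be its bilinear form.

As in \cite[Section~2]{LS21}, we regard $\SS^d$ as the projective quadric $J_d=0$, with north pole represented by $N=(1,0,\dots,0,1)$.
Stereographic projection and its inverse are given by
\[ \pi(X)=\frac{(X_1,\dots,X_d)}{X_0-X_{d+1}},\qquad \pi^{-1}(x)=[\,|x|^2+1,\ 2x,\ |x|^2-1\,]. \]
Substituting the second formula shows that for real points $X,Y$ of $\SS^d$ other than the north pole,
\begin{equation}\label{eq:distance}
|\pi(X)-\pi(Y)|^2=\frac{-2B(X,Y)}{B(X,N)B(Y,N)}.
\end{equation}

\begin{definition}
The form $\form{e_0,\dots,e_{d+1}}$ is \emph{realisable} if there are linearly independent polynomials $F_0,\dots,F_{d+1}\in\QQ[t]$, and a polynomial $\omega\in\QQ[s,t]$ with $\omega(t,t)=0$, such that
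\[ \sum_{i=0}^{d+1}e_iF_i(s)F_i(t)=-2\omega(s,t)^2. \]
\end{definition}

Realisability depends only on the equivalence class of the form.
A realisation of $J_d$ is a curve on $\SS^d$ that lies in no hyperplane.
We now project it from one of its points.

\begin{prop}\label{prop:project}
If $J_d$ is realisable, then there exist $\gamma=(\gamma_1,\dots,\gamma_d)\in\QQ(t)^d$ and $\omega\in\QQ[s,t]$ with the following properties, where $w(s)=\omega(s,0)$ and $w_1(s)=\frac{\partial\omega}{\partial t}(s,0)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each hyperplane or hypersphere contains $\gamma(t)$ for only finitely many $t$.\label{it:finite}
\item The polynomial $w$ has a simple zero at $0$, and\label{it:square}
\[ |\gamma(s)-\gamma(t)|^2=\left(\frac{\omega(s,t)}{w(s)w(t)}\right)^2. \]
\item The function $\gamma_1$ is a constant multiple of $w_1/w$ and has a pole at $0$, while $\gamma_2,\dots,\gamma_d$ have no pole at $0$.\label{it:asymptote}
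\end{enumerate}
\end{prop}

\begin{proof}
Let $F=(F_0,\dots,F_{d+1})$ and $\omega$ realise $J_d$.
Since $F_0/F_1$ is not constant, after a rational translation of the parameter we may assume that $F(0)$ and $F'(0)$ are linearly independent.
From $\omega(t,t)=0$ we get $w(0)=0$ and $w_1(0)=-w'(0)$.
The identity $B(F(s),F(t))=-2\omega(s,t)^2$ and its derivative in $t$ give
\begin{equation}\label{eq:derivative}
B(F(s),F(0))=-2w(s)^2,\qquad B(F(s),F'(0))=-4w(s)w_1(s).
\end{equation}
It follows that $B(F(0),F(0))=B(F(0),F'(0))=0$ and $B(F'(0),F'(0))=4w'(0)^2$.
As $J_d$ does not vanish on any real $2$-dimensional subspace, $w'(0)\ne 0$.
By Witt's theorem \cite[Chapter~IV, \S1.5]{Serre}, after applying a rational isometry of $J_d$ we may assume that
\[ F(0)=N,\qquad F'(0)=(0,2w'(0),0,\dots,0). \]

Let $\gamma=\pi\circ F$.
By \eqref{eq:derivative} we have $\gamma_i=F_i/(2w^2)$.
The functions $1,\gamma_1,\dots,\gamma_d,|\gamma|^2$ span the same space as $F_0/w^2,\dots,F_{d+1}/w^2$, so they are linearly independent over $\QQ$, and hence over $\RR$.
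This gives \ref{it:finite}, and \ref{it:square} follows from \eqref{eq:distance} and \eqref{eq:derivative}.
The second equation of \eqref{eq:derivative} gives $\gamma_1=-w_1/(w'(0)w)$, where $w_1(0)\ne 0$.
Since $F_2,\dots,F_d$ vanish to order at least $2$ at $0$, we obtain \ref{it:asymptote}.
\end{proof}

All our realisations come from identities on a circle.
As in \cite[Section~4]{Q26}, we let the rational structure of the circle depend on a positive rational number $D$.
For real $t$, put
\[ z(t)=\frac{1+t\sqrt{-D}}{1-t\sqrt{-D}}, \]
which runs through all complex numbers of modulus $1$ except $-1$.
For a complex-valued function $f$ of a real variable we use the abbreviation
\[ [f]=\re\bigl(f(s)\overline{f(t)}\bigr). \]
Thus $[f+g\sqrt{-D}]=[f]+D[g]$ if $f$ and $g$ are real-valued.
We write $C=[z]$ throughout.

\begin{lemma}\label{lem:circle}
Let $K\in\QQ(s,t)$ and $f_0,\dots,f_{d+1}\in\QQ(t)$ have denominators that are products of powers of $1+Ds^2$ and $1+Dt^2$.
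If the $f_i$ are linearly independent and
\[ D(C-1)K^2=\sum_{i=0}^{d+1}e_i[f_i] \]
for some non-zero rationals $e_i$, then $\form{e_0,\dots,e_{d+1}}$ is realisable.
\end{lemma}

\begin{proof}
We have
\[ C-1=-\frac12|z(s)-z(t)|^2=\frac{-2D(s-t)^2}{(1+Ds^2)(1+Dt^2)}. \]
For large $k$ we may therefore take $F_i=(1+Dt^2)^{2k+1}f_i$ and $\omega=D(s-t)(1+Ds^2)^k(1+Dt^2)^kK$.
\end{proof}

To recognise the form $J_d$ we use the classical theory of rational quadratic forms, for which see \cite[Chapters~III and~IV]{Serre}.
Entries matter only up to square factors.
If $\form{a,b}$ represents $c\ne 0$, then $\form{a,b}\cong\form{c,abc}$.
In particular, $\form{a,-a}\cong\form{1,-1}$, and $\form{a,a}\cong\form{b,b}$ whenever $ab$ is a sum of two squares.
Also, $\form{a,a,a,a}\cong I_4$ for all $a>0$.

We denote the Hilbert symbol at a place $v$ of $\QQ$ by $(a,b)_v$.
It is bimultiplicative and satisfies $(a,-a)_v=1$ and the product formula $\prod_v(a,b)_v=1$.
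It equals $1$ if $v$ is an odd prime at which $a$ and $b$ are units.
A non-zero rational $E$ is represented by $\form{1,D}$ if and only if $(E,-D)_v=1$ for all $v$.
The \emph{Hasse invariant} of $\form{e_1,\dots,e_k}$ at $v$ is $\prod_{i<j}(e_i,e_j)_v$, and depends only on the class of the form over $\QQ_v$.

\begin{lemma}\label{lem:hasse}
Suppose that a form in $d+2$ variables has exactly one negative entry, has determinant $-1$ up to a square factor, and has Hasse invariant $1$ at every prime with at most one exception.
Then it is equivalent to $J_d$.
\end{lemma}

\begin{proof}
The Hasse invariant at the real place is $1$, so by the product formula there is no exceptional prime.
The form then has the same signature, determinant and Hasse invariants as $J_d$, and these classify forms over $\QQ$ \cite[Chapter~IV, \S3.3]{Serre}.
\end{proof}

We will need to perturb many entries of a form at once without changing its Hasse invariants.
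For this we use the following theorem of Green, Tao and Ziegler \cite{GT10, GT12, GTZ12}, in the form given in \cite[Theorem~1.1]{HSW14}.
Its use to control local invariants is due to Harpaz, Skorobogatov and Wittenberg~\cite{HSW14}.

\begin{theorem}[Green--Tao--Ziegler]\label{thm:gtz}
Let $L_1,\dots,L_k\in\ZZ[x,y]$ be pairwise non-proportional linear forms, and let $c_1,\dots,c_k\in\ZZ$.
Suppose that no prime divides $\prod_i(L_i+c_i)$ at every point of $\ZZ^2$.
If an open convex cone in $\RR^2$ contains a lattice point at which all $L_i$ are positive, then it contains infinitely many lattice points at which all $L_i+c_i$ are prime.
\end{theorem}

\begin{lemma}\label{lem:primes}
Let $A\subset\QQ$ and $U\subset\QQ\setminus\{0\}$ be finite, and let $\tau>0$ be rational.
Then there is a rational $\eta$ such that the numbers $\eta/\tau$ and $1+a\eta$ $(a\in A)$ are positive and are squares in $\QQ_2$, and such that the multiplicative group $G$ they generate satisfies
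\[ (g,g')_v=(g,u)_v=1 \]
for all $g,g'\in G$, all $u\in U$, and all places $v$.
\end{lemma}

\begin{proof}
We may assume that $0\in A$.
Choose a finite set $S$ of primes, containing $2$ and all primes up to $|A|$, such that $\tau$, the elements of $U$, and the differences of distinct elements of $A$ are $S$-units (that is, units at each prime outside $S$).
Let $M=8\prod_{\ell\in S}\ell$, and let $\lambda=\tau M^{2k}$ with $k$ so large that $\lambda a\in M\ZZ$ for all $a\in A$.
Consider
\[ T=Mx+1,\qquad W=My+1,\qquad q_a=W+\lambda aT\quad(a\in A), \]
so that $q_0=W$.
The linear parts of $T$ and the $q_a$ are pairwise non-proportional, and all their values are congruent to $1$ modulo $M$.
A prime $\ell\notin S$ exceeds $|A|$, so for $x=0$ and a suitable $y$ it divides none of them.
By Theorem~\ref{thm:gtz} there are integers $0<x<y$ for which $T$ and all the $q_a$ are prime.
These primes are distinct, since $q_a=T$ would imply $T\mid W$.
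Let $\mathcal{P}$ be the set of these primes, and put $\eta=\lambda T/W$.
Then
\[ \eta/\tau=M^{2k}T/W,\qquad 1+a\eta=q_a/W. \]
Hence, up to a square factor, each element of $G$ is a product of an even number of primes from $\mathcal{P}$.

The primes in $\mathcal{P}$ are squares in $\RR$ and in $\QQ_\ell$ for each $\ell\in S$, so all the symbols in question are trivial at these places.
They are also trivial at primes outside $S\cup\mathcal{P}$, where their arguments are units.

Finally, let $q\in\mathcal{P}$.
Since $q\equiv 1\pmod M$, quadratic reciprocity shows that every $S$-unit, including $-1$, is a square in $\QQ_q$.
In particular, $(g,u)_q=1$.
Moreover, all elements of $\mathcal{P}\setminus\{q\}$ lie in the same square class of $\QQ_q$.
Indeed, if $q=T$, then each $q_a\equiv W\pmod q$, and if $q=q_b$, then $q_a\equiv\lambda(a-b)T\pmod q$, where $\lambda(a-b)$ is an $S$-unit for $a\ne b$.
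So the image of $G$ in $\QQ_q^*/\QQ_q^{*2}$ has order at most $2$.
As $(g,g)_q=(g,-1)_q=1$, we conclude that $(g,g')_q=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:curve}}\label{sec:proof}

By Proposition~\ref{prop:project}, it is enough to show that $J_d$ is realisable for each $d\ge 3$.
Our main construction covers all $d\not\equiv 1\pmod 4$ other than $3$ and $6$, and we treat the remaining dimensions afterwards.

Let $K\in\QQ[p]$ have degree $h$, and write
\[ K(p)^2=\sum_{k=0}^{2h}u_kp^k,\qquad (p-1)K(p)^2=\sum_{k=0}^{2h+1}v_kp^k. \]
Thus $v_k=u_{k-1}-u_k$, where $u_{-1}=u_{2h+1}=0$.
For positive rationals $D$ and $E$, let $Q(K,D,E)$ be the form whose entries are the non-zero numbers among
\[ E^{k+1}u_k\quad(0\le k\le 2h)\qquad\text{and}\qquad DE^kv_k\quad(0\le k\le 2h+1). \]

\begin{prop}\label{prop:main}
If $\form{1,D}$ represents $E$, then $Q(K,D,E)$ is realisable.
\end{prop}

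\begin{proof}
Choose $\xi\in\QQ(\sqrt{-D})$ with $|\xi|^2=E$, and write $z/\xi=x+y\sqrt{-D}$ with $x,y\in\QQ(t)$.
Put $p=E[x]=Ex(s)x(t)$.
Then $C=p+DE[y]$, so
\[ D(C-1)K(p)^2=\sum_{k=0}^{2h}E^{k+1}u_k[Dx^ky]+\sum_{k=0}^{2h+1}DE^kv_k[x^k]. \]
The point $(x,y)$ runs through the ellipse $x^2+Dy^2=1/E$ with one point omitted.
On this ellipse the functions $x^k$ and $x^ky$ $(k\ge 0)$ are linearly independent, as one sees by replacing $y$ with $-y$.
Now apply Lemma~\ref{lem:circle}.
\end{proof}

Each equality between consecutive coefficients of $K^2$ removes exactly one entry from $Q(K,D,E)$.
This is what allows us to reach dimensions of either parity.

\begin{definition}
Let $r\in\{1,2,3\}$ and $h\ge r$.
A triple $(K,D,E)$ as above is \emph{admissible of type $(h,r)$} if
\begin{enumerate}[label={\rm(\alph*)}]
\item $K$ has degree $h$ and positive leading coefficient, $u_0,\dots,u_{2h}$ are non-zero, and among $v_0,\dots,v_{2h+1}$ exactly $v_1,\dots,v_r$ vanish;\label{ad:zeros}
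\item $\form{1,D}$ represents $E$, and $-D$ is not a square in $\QQ_2$;\label{ad:conic}
\item $Q(K,D,E)\cong J_{4h+1-r}$.\label{ad:form}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:base}
For each $r\in\{1,2,3\}$ there is an admissible triple of type $(r,r)$.
\end{lemma}

\begin{proof}
We take for $K$ the Taylor polynomial of degree $r$ of
\[ (1-p)^{-1/2}=1+\tfrac12p+\tfrac38p^2+\tfrac5{16}p^3+\dotsb, \]
and choose $D$ and $E$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c|c}
r & u_0,\dots,u_{2r} & v_0,\dots,v_{2r+1} & D & E\\ \hline
1 & 1,1,\frac14 & -1,0,\frac34,\frac14 & 3 & 1\\
2 & 1,1,1,\frac38,\frac9{64} & -1,0,0,\frac58,\frac{15}{64},\frac9{64} & 2 & 1\\
3 & 1,1,1,1,\frac{29}{64},\frac{15}{64},\frac{25}{256} & -1,0,0,0,\frac{35}{64},\frac{14}{64},\frac{35}{256},\frac{25}{256} & 6090 & 6090
\end{array}
\]
Conditions \ref{ad:zeros} and \ref{ad:conic} are clear.
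We check \ref{ad:form} after removing square factors from the entries, and use $\form{D,-D}\cong\form{1,-1}$ in each case.

For $r=1$ the form is $\form{1,1,1,-3,1,3}\cong J_4$.

For $r=2$ it is $\form{1,1,1,6,1,-2,5,30,2}$.
This is equivalent to $J_7$, since $\form{6,30}\cong\form{1,5}$ and $\form{5,5}\cong I_2$.

For $r=3$ we have $D=2\cdot3\cdot5\cdot7\cdot29$, and the form is
\[ \form{D,1,D,1,210,15,D,-D,174,14,174,1}. \]
As $29$ and $290$ are sums of two squares, $\form{D,D}\cong\form{210,210}$ and $\form{174,174}\cong\form{15,15}$.
So the form is the sum of $\form{D,-D,1,1,1,14}$ and three copies of $\form{15,210}\cong\form{1,14}$.
Since $\form{14,14,14,14}\cong I_4$, it is equivalent to $J_{10}$.
\end{proof}

\begin{lemma}\label{lem:step}
If there is an admissible triple of type $(h,r)$, then there is one of type $(h+1,r)$.
\end{lemma}

\begin{proof}
Let $(K,D,E)$ be admissible of type $(h,r)$, let $\kappa>0$ be the leading coefficient of $K$, and let $e_0,\dots,e_{d+1}$ be the entries of $Q(K,D,E)$, where $d=4h+1-r$.
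Since $D>0$ and $-D$ is not a square in $\QQ_2$, the number $D$ is a sum of three rational squares \cite[Appendix to Chapter~IV]{Serre}.
Hence $I_3\cong\form{D,b,bD}$ for some $b>0$.
Since also $\form{E,DE}\cong\form{1,D}$, we have
\begin{equation}\label{eq:model}
\form{e_0,\dots,e_{d+1},\,b,\,E,\,bD,\,DE}\cong J_{d+4}.
\end{equation}

Let $K^*=K+\eta p^{h+1}$, where $\eta$ is to be chosen, so that
\[ (K^*)^2=K^2+2\eta p^{h+1}K+\eta^2p^{2h+2}. \]
The coefficients $u_0,\dots,u_h$ are unchanged, so $v_1,\dots,v_r$ still vanish.
Each entry $e_i$ is replaced by $e_i(1+a_i\eta)$ for some rational $a_i$ not depending on $\eta$.
There are four new coefficients, namely
\[ u_{2h+1}=2\kappa\eta,\qquad u_{2h+2}=\eta^2,\qquad v_{2h+2}=2\kappa\eta\Bigl(1-\frac{\eta}{2\kappa}\Bigr),\qquad v_{2h+3}=\eta^2. \]
Let $\eta$ and $G$ be given by Lemma~\ref{lem:primes} with
\[ A=\Bigl\{a_0,\dots,a_{d+1},-\frac1{2\kappa}\Bigr\},\qquad U=\{-1,b,D,E,e_0,\dots,e_{d+1}\},\qquad \tau=\frac b{2\kappa}. \]
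Then $K^*$ satisfies \ref{ad:zeros}.
Up to squares, the entries of $Q(K^*,D,E)$ are those on the left of \eqref{eq:model}, each multiplied by an element of $G$.
Let $\delta\in G$ be the product of these multipliers.

To correct the determinant, put $D^*=\delta D$, and put $E^*=E$ if $r=1$ and $E^*=\delta E$ if $r\in\{2,3\}$.
Up to squares, passing from $Q(K^*,D,E)$ to $Q(K^*,D^*,E^*)$ multiplies some of the entries by $\delta$.
If $r=1$, these are the $2h+3$ entries coming from the non-zero $v_k$.
If $r\in\{2,3\}$, they are the entries with even index $k$.
Of these, $h+2$ come from the $u_k$, and $h+1$ come from the $v_k$ because $v_2=0$.
In both cases their number is odd.

Therefore, up to squares, $Q(K^*,D^*,E^*)$ is obtained from the form in \eqref{eq:model} by multiplying its entries by elements of $G$ whose product is a square.
This preserves the signs of the entries and the square class of the determinant.
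By Lemma~\ref{lem:primes} and the bimultiplicativity of the Hilbert symbol, it also preserves all Hasse invariants.
So \ref{ad:form} follows from Lemma~\ref{lem:hasse}.
For the same reason, $(E^*,-D^*)_v=(E,-D)_v=1$ for all $v$.
Since $\delta$ is a square in $\QQ_2$, condition \ref{ad:conic} holds as well.
\end{proof}

For $d=3$ and $d\equiv 1\pmod 4$ we use the rotation-invariant curves of Qiu.
The next proposition is essentially contained in \cite{Q26}, and we include a short proof in our notation.
It rests on the fact that if $f(\theta)=\sum_{j=0}^hc_j\sin(2j+1)\theta$, then
\begin{equation}\label{eq:sine}
-2f(\theta)^2=-\sum_{j=0}^hc_j^2+\sum_{k=1}^{2h+1}A_k\cos 2k\theta,\qquad A_k=\sum_{i+j=k-1}c_ic_j-2\sum_{j-i=k}c_ic_j.
\end{equation}

\begin{prop}\label{prop:qiu}
If $d=3$, or $d=4h+1$ with $h\ge 1$, then $J_d$ is realisable.
\end{prop}

\begin{proof}
Let the $c_j$ be rational, and write $z(s)/z(t)=e^{2i\theta}$.
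Then $\cos 2k\theta=[z^k]$, the quotient $K=f(\theta)/\sin\theta$ is a polynomial in $C$ with rational coefficients, and $(C-1)K^2=-2f(\theta)^2$.
By \eqref{eq:sine} and Lemma~\ref{lem:circle}, the form $Q$ with entries $-D\sum_jc_j^2$ and $DA_k,A_k$ (for each $k$ with $A_k\ne0$) is realisable.

For $d=3$, take $h=1$, $(c_0,c_1)=(2,1)$ and $D=5$.
Then $Q=\form{-25,20,4,5,1}\cong J_3$.

For $d=4h+1$, take $c_j=\rho^{j^2}$ for $1\le j\le h$ and $c_0=1-\sigma/4$, where $\sigma=c_1^2+\dots+c_h^2$.
Then $\sum_jc_j^2=(1+\sigma/4)^2$.
As a polynomial in $\rho$, the term of lowest degree in $A_k$ is $\rho^{2i^2}$ if $k=2i+1$, and $2\rho^{i^2+(i+1)^2}$ if $k=2i+2$.
Put $\rho=2(2/3)^{2m}$.
Then these terms are squares, and $\rho\to0$ in both $\RR$ and $\QQ_2$ as $m\to\infty$.
So we can fix $m$ such that every $A_k$ is positive and is a square in $\QQ_2$.

By Dirichlet's theorem there is a prime $D\equiv1\pmod 8$ with $D\equiv-1\pmod\ell$ for each odd prime $\ell$ at which some $A_k$ is not a unit.
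We have
\[ Q\cong\form{-D,DA_1,A_1,\dots,DA_{2h+1},A_{2h+1}}, \]
which has determinant $-1$ up to a square, and is equivalent to $J_d$ over $\QQ_2$.
At each of the primes $\ell$ just mentioned, $\form{DA_k,A_k}$ is equivalent to $\form{1,-1}$ over $\QQ_\ell$, so the Hasse invariant is $1$.
At all other odd primes except $D$ the entries are units.
Hence $Q\cong J_d$ by Lemma~\ref{lem:hasse}.
\end{proof}

Only dimension $6$ remains.
Here we add a term that breaks the rotational symmetry.

\begin{prop}\label{prop:six}
The form $J_6$ is realisable.
\end{prop}

\begin{proof}
Let $E=13\cdot17\cdot23\cdot647$, and let $D$ be a prime with $D\equiv3\pmod 8$ and $D\equiv-1\pmod E$.
Then $(E,-D)_v=1$ for all $v\ne D$, hence for all $v$.
So there is $\xi\in\QQ(\sqrt{-D})$ with $|\xi|^2=E$.
Choose a complex number $\nu$ with $\nu^2=\xi/\sqrt E$, and note that $|\nu|=1$ and $\nu^4\in\QQ(\sqrt{-D})$.
Put $\zeta=\nu z$, and write $\zeta(s)=e^{i\phi}$, $\zeta(t)=e^{i\psi}$ and $\theta=(\phi-\psi)/2$.

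For rationals $a\ne 0$ and $\eps$, let $b=1+\eps$, $c=1-\eps$, and
\[ f=a\sin\theta+b\sin3\theta+c\sin5\theta,\qquad K=\frac{f}{\sin\theta}+2\eps\cos2(\phi+\psi). \]
Since $\cos2(\phi+\psi)=\re(\nu^4z(s)^2z(t)^2)$, we have $K\in\QQ(s,t)$, with denominator as in Lemma~\ref{lem:circle}.
Moreover,
\begin{align*}
(C-1)K^2={}&-2f^2-2\eps^2(1-\cos2\theta)\bigl(1+\cos4(\phi+\psi)\bigr)\\
&-4\eps\bigl(a+(b-a)\cos2\theta+(c-b)\cos4\theta-c\cos6\theta\bigr)\cos2(\phi+\psi).
\end{align*}
We expand $-2f^2$ by \eqref{eq:sine} and sort the terms by their frequency in $\phi$.
With $V=1-\re\zeta^4$, the terms of frequency $0$ and $4$ add up to
\[ -[a+2V/a]+(2-4\eps^2+4/a^2)[V]+2[\im\zeta^4], \]
and those of frequency $2$ add up to $8a\eps[\im\zeta^2]$.
The terms of odd frequency add up to $\sum M_{kl}\cos(k\phi-l\psi)$, where $k$ and $l$ run through $5,1,-3$ in this order, and
\[ M=\begin{pmatrix}
c^2&2\eps c&\eps^2\\
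2\eps c&a^2-2ab-2bc+2\eps^2&2\eps(a-b)\\
\eps^2&2\eps(a-b)&b^2+2ac
\end{pmatrix}. \]

Now take $a=495/128$ and $\eps=299/495$.
Then
\[ 2-4\eps^2+\frac4{a^2}=\frac{2\cdot17\cdot647}{165^2},\qquad 8a\eps=\frac{13\cdot23}{16},\qquad M=\alpha^{\mathsf T}\alpha+17\beta^{\mathsf T}\beta, \]
where $\alpha=(c,2\eps,\eps^2/c)$ and $\beta=(0,\frac{23}{128},\frac{26}{49})$.
So the terms of odd frequency add up to $[g_1]+17[g_2]$, where
\[ g_1=\nu^{-1}\Bigl(c\zeta^5+2\eps\zeta+\frac{\eps^2}c\zeta^{-3}\Bigr),\qquad g_2=\nu^{-1}\Bigl(\frac{23}{128}\zeta+\frac{26}{49}\zeta^{-3}\Bigr). \]
The functions $g_1$, $g_2$, $\zeta^4$ and $\sqrt E\,\zeta^2$ have coefficients in $\QQ(\sqrt{-D})$.
Hence the eight functions
\[ a+\frac{2V}a,\quad V,\quad \frac{\im\zeta^4}{\sqrt D},\quad \frac{\sqrt E\,\im\zeta^2}{\sqrt D},\quad \re g_1,\quad \frac{\im g_1}{\sqrt D},\quad \re g_2,\quad \frac{\im g_2}{\sqrt D} \]
lie in $\QQ(t)$, and comparing frequencies shows that they are linearly independent.
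By Lemma~\ref{lem:circle}, the form
\[ \form{-D,\ 2\cdot17\cdot647D,\ 2,\ 17\cdot647,\ D,\ 1,\ 17D,\ 17} \]
is realisable.
It is equivalent to
\[ Q=\form{-1,\ 1,\ 1,\ 2,\ 17,\ 17D,\ 17\cdot647,\ 2\cdot17\cdot647D}, \]
which has determinant $-1$ up to a square.

Both $2$ and $-D$ are squares modulo the primes $17$ and $647$.
At these primes each of the last two pairs of entries of $Q$ is therefore equivalent to $\form{1,-1}$, and the Hasse invariant is $1$.
Over $\QQ_2$ the form $Q$ is equivalent to $\form{-1,1,1,2,1,3,-1,-6}$, whose Hasse invariant is $(-1,-1)_2(2,3)_2(6,-6)_2=1$.
At all other primes except $D$ the entries are units.
So $Q\cong J_6$ by Lemma~\ref{lem:hasse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By Lemmas~\ref{lem:base} and~\ref{lem:step} and Proposition~\ref{prop:main}, the form $J_{4h+1-r}$ is realisable whenever $r\in\{1,2,3\}$ and $h\ge r$.
This covers the three progressions of dimensions with common difference $4$ that start at $4$, $7$ and $10$.
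Propositions~\ref{prop:qiu} and~\ref{prop:six} cover all other $d\ge3$.
The theorem now follows from Proposition~\ref{prop:project}.
\end{proof}

\section{Proof of Theorems~\ref{thm:rational} and \ref{thm:clusters}}\label{sec:proof2}

Fix $d\ge 3$.
We have shown that $J_d$ is realisable, so we may take $\gamma$, $\omega$, $w$ and $w_1$ as in Proposition~\ref{prop:project}.
From now on we exclude the finitely many parameters that are zeros of $w$ or poles of $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We choose $t_1,t_2,\ldots\in\QQ$ one at a time.
Suppose that $\gamma(t_1),\dots,\gamma(t_k)$ are distinct and in general position.
They remain so after a new point is added, unless it lies on a flat spanned by at most $d$ of them, or on the hypersphere through $d+1$ of them.
By Proposition~\ref{prop:project}\ref{it:finite}, this rules out only finitely many values of $t_{k+1}$.
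The resulting infinite set lies in $\QQ^d$, and its distances are rational by Proposition~\ref{prop:project}\ref{it:square}.
\end{proof}

For Theorem~\ref{thm:clusters}, we choose the last point far out along the asymptote of $\gamma$, in the $\ell$-adic sense, for finitely many primes $\ell$.
After scaling, the components orthogonal to the asymptote are then highly divisible, and the following lemma moves them into the lattice.

\begin{lemma}\label{lem:lattice}
For each $k$ there is a positive integer $L$ with the following property.
If $y_1,\dots,y_n\in\QQ^k$ and $y_i\cdot y_j\in L^2\ZZ$ for all $i$ and $j$, then some orthogonal transformation of $\RR^k$ maps all the $y_i$ into $\ZZ^k$.
\end{lemma}

\begin{proof}
Up to isometry there are only finitely many positive definite self-dual lattices of rank $k$ \cite[Chapter~V, \S2.3]{Serre}.
So there is $L$ such that every self-dual lattice in $\QQ^k$ is isometric to a sublattice of $L^{-1}\ZZ^k$.

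Let $m$ be a common denominator of the coordinates of the vectors $y_i/L$, and let $\Lambda$ be the lattice generated by these vectors and $m\ZZ^k$.
Then $\Lambda$ is contained in its dual $\Lambda^*$.
The dual of $\Lambda'=\Lambda+(\Lambda^*\cap\ZZ^k)$ is $\Lambda^*\cap(\Lambda+\ZZ^k)$, which equals $\Lambda'$.
Thus all the $y_i/L$ lie in a self-dual lattice in $\QQ^k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
The polynomial $w$ has finitely many monic divisors in $\QQ[s]$.
Each of them either divides $\omega(s,t)$ in $\QQ[s,t]$, or divides $\omega(s,t_1)$ for only finitely many $t_1$.
We can therefore choose $t_1\in\QQ$ such that the greatest common divisor of $w(s)$ and $\omega(s,t_1)$ divides $\omega(s,t)$, and hence divides $w_1(s)$.
Then $w_1$ lies in the ideal of $\QQ[s]$ generated by $w(s)$ and $\omega(s,t_1)$.
Choose $t_2,\dots,t_{n-1}$ as in the proof of Theorem~\ref{thm:rational}.

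Let $L$ be given by Lemma~\ref{lem:lattice} for $k=d-1$.
Put $P(s)=\mu(\gamma(s)-\gamma(t_1))$, where the positive integer $\mu$ is chosen so that the points $P_i=P(t_i)$, $1\le i\le n-1$, lie in $L\ZZ^d$.
Then $P_1=0$, and the distances between these points are rational square roots of integers, hence integers.
Write $P(s)=(x(s),y(s))$, where $x(s)$ is the first coordinate, and let
\[ R(s)=\frac{\mu\,\omega(s,t_1)}{w(s)w(t_1)},\qquad\text{so that}\qquad x(s)^2+|y(s)|^2=R(s)^2. \]
By Proposition~\ref{prop:project}\ref{it:asymptote}, $R$ has a pole at $0$ and $y$ does not.
By the same statement and the choice of $t_1$, there are $f,g\in\QQ[s]$ with
\begin{equation}\label{eq:first}
x(s)=f(s)+g(s)R(s).
\end{equation}

Let $S$ be the set of primes that divide $2L|P_2|$ or the denominator of a coefficient of $f$ or $g$.
The rational functions $1/R$ and $y/R$ vanish at $0$.
So there are infinitely many integers $s$, all divisible by a high power of each prime in $S$, such that
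\begin{equation}\label{eq:adic}
\frac1{R(s)}\in\ell\,\ZZ_\ell\quad\text{and}\quad\frac{y(s)}{R(s)}\in L\,\ZZ_\ell^{d-1}\qquad\text{for all }\ell\in S.
\end{equation}
For all but finitely many of them, $P_1,\dots,P_{n-1}$ and $P_n=P(s)$ are $n$ distinct points in general position.
Fix such an $s$, and let $m$ be the least common denominator of the distances $|P_n-P_i|$ for $i<n$.

The points $mP_1,\dots,mP_n$ have integer distances, and no prime $\ell$ divides all of these distances.
Indeed, if $\ell\mid m$, then by the minimality of $m$ some $m|P_n-P_i|$ is not divisible by $\ell$.
If $\ell\nmid m$, then $\ell\notin S$ by \eqref{eq:adic}, because $|R(s)|=|P_n-P_1|$, and so $\ell$ does not divide $m|P_2-P_1|$.

Write $mP_i=(x_i,y_i)$ with $y_i\in\QQ^{d-1}$.
We claim that $x_i\in\ZZ$ and $y_i\cdot y_j\in L^2\ZZ$ for all $i$ and $j$.
Recall that $mP_i\in L\ZZ^d$ for $i<n$ and that $mR(s)\in\ZZ$.
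We check the claim at each prime $\ell$.
If $\ell\in S$, then \eqref{eq:adic} gives $y_n\in L\ZZ_\ell^{d-1}$, and then $x_n^2=(mR(s))^2-|y_n|^2$ gives $x_n\in\ZZ_\ell$.
If $\ell\notin S$, then $x_n\in\ZZ_\ell$ by \eqref{eq:first}.
In this case $\ell\nmid 2L$, so
\[ y_i\cdot y_j=\tfrac12\bigl(|mP_i|^2+|mP_j|^2-|mP_i-mP_j|^2\bigr)-x_ix_j\in\ZZ_\ell=L^2\ZZ_\ell. \]
This proves the claim.

By Lemma~\ref{lem:lattice}, an orthogonal transformation of the last $d-1$ coordinates now takes $\{mP_1,\dots,mP_n\}$ into $\ZZ^d$, and its image is a primitive $n_d$-cluster.
Since $R$ is not constant, the ratio $|P_n-P_1|/|P_2-P_1|$ takes infinitely many values as $s$ varies.
Only finitely many ratios of distances occur in any one similarity class, so we obtain infinitely many classes.
\end{proof}

\end{document}
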